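# The longest period of a translational tiling of the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T(D)$ be the largest least period of a tiling of $\mathbb Z$ by translates of a set of diameter at most $D$. The best known upper bound was Biró's $\exp(D^{1/3+\varepsilon})$. We prove that
$$\log \mathcal T(D)\sim \frac{(\log D)^2}{4\log\log D},$$
and we determine $\mathcal T(D)$ itself up to a factor $D^{o(1)}$. The main step is an exact formula for the least common period of all tilings by a given tile.

## 1. Introduction

A finite set $A\subset\mathbb Z$ is a *tile* if $A\oplus B=\mathbb Z$ for some $B$, meaning that every integer is uniquely $a+b$ with $a\in A$, $b\in B$. We call $B$ a *complement* of $A$. Every complement is periodic [N]. Write $\mathcal P(B)$ for its least period, and $\Pi(A)$ for the least common multiple of $\mathcal P(B)$ over all complements of $A$. Following Kolountzakis [K], put
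$$\mathcal T(D)=\max\{\mathcal P(B): A\oplus B=\mathbb Z,\ A\subseteq\{0,\dots,D\}\}.$$

### Previous results

Newman [N] proved $\mathcal T(D)\le 2^D$. Kolountzakis [K] proved
$$cD^2\le \mathcal T(D)\le C\exp\big(C\sqrt D\,\log D\sqrt{\log\log D}\big).$$
The upper bound was improved by Ruzsa [R] and then by Biró [B], and the lower bound by Steinberger [S]. The best bounds were
$$\exp\Big(\frac{(\log D)^2}{4\log\log D}\Big)\le \mathcal T(D)\le \exp\big(D^{1/3+\varepsilon}\big),$$
the first for infinitely many $D$ and the second for $D\ge D(\varepsilon)$.

More was known in special cases.

- For fixed $|A|$, Greenfeld and Tao [GT] bounded $\Pi(A)$ by a polynomial in $D$ of degree $|A|-1$.
- Hu, Wang, Wang and Zhu [HWWZ] determined $\Pi(A)$ when $|A|$ is a prime power.
- Łaba and Zakharov [LZ] proved $\mathcal P(B)\le\exp(C(\log D)^2/\log\log D)$ under the extra hypothesis that $\mathcal P(B)$ and $|A|$ have the same prime factors. They constructed such tilings with $\mathcal P(B)\ge D^{3/2-\varepsilon}$.

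The Coven–Meyerowitz conjecture was recently proved by Prajapati [P]; another proof, by Li et al., is reported in [SW]. It implies that every tile has *some* complement of period at most $2D$. The function $\mathcal T(D)$ concerns *all* complements.

### New results

Let $P_k=p_1\cdots p_k$ be the product of the first $k$ primes, and put
$$H(D)=\max_{k\ge1}\,(D/P_k)^k .$$

**Theorem 1.** *As $D\to\infty$,*
$$\mathcal T(D)=D^{-1/2+o(1)}H(D).$$
*In particular,*
$$\mathcal T(D)=\exp\Big(\big(\tfrac14+o(1)\big)\frac{(\log D)^2}{\log\log D}\Big).\tag{1}$$

The upper bound in (1) comes from the following theorem.

**Theorem 2.** *Let $A\subseteq\{0,\dots,D\}$ be a tile, and suppose $|A|$ has exactly $k\ge1$ distinct prime factors. Then every complement $B$ of $A$ is an intersection of $k$ periodic sets, each of period at most $2D$, and*
$$\mathcal P(B)\le\Pi(A)\le |A|\,\big(2D/|A|\big)^{k}.$$
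*Conversely, for each fixed $n\ge2$ with $k$ distinct prime factors and all large $D$, there is such a tiling with $|A|=n$ and $\mathcal P(B)\ge c_nD^k$, where $c_n>0$.*

Theorem 9 below gives an exact formula for $\Pi(A)$. For the largest common period we obtain an asymptotic formula.

**Theorem 3.** *As $D\to\infty$, the maximum of $\Pi(A)$ over tiles $A\subseteq\{0,\dots,D\}$ is*
$$(1+o(1))\max_{k\ge1}\frac{P_k^2}{\varphi(P_k)}\Big(\frac{D}{kP_k}\Big)^k .$$

We also show, in Section 5, that (1) remains true when $\mathcal P(B)$ is required to have the same prime factors as $|A|$. This closes the gap between the two bounds of [LZ].

**Sources of the method.** Lemma 4 is the slab reduction of Łaba and Londner [LL]. We prove it for all tilings by adapting Prajapati's stripe and Frobenius argument [P] from the lowest base-$p$ digit to the highest. The standard sets in Section 4 come from [CM] and [LL], and the column shifts in Section 5 follow [K] and [S]. Beyond periodicity of tilings, the proofs use only elementary facts about cyclotomic polynomials and the prime number theorem with its classical error term.

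## 2. Preliminaries

For a prime $\ell$, let $[n]_\ell$ be the largest power of $\ell$ dividing $n$. A *prime power* is always greater than $1$. Let $\mu_n$ be the group of $n$th roots of unity, and put $\Delta_hf(x)=f(x+h)-f(x)$.

If $f:\mathbb Z\to\mathbb C$ has period $M$, define
$$\hat f(z)=\frac1M\sum_{x\bmod M}f(x)z^x\qquad(z\in\mu_M),$$
and $\hat f(z)=0$ at all other roots of unity. This does not depend on the choice of $M$. Let $\Sigma(f)$ be the set of orders of the roots $z$ with $\hat f(z)\ne0$. For a periodic set $B$, write $\Sigma(B)=\Sigma(1_B)$. Fourier inversion and the Chinese remainder theorem give two facts.

**(F1)** $\Delta_hf=0$ if and only if every element of $\Sigma(f)$ divides $h$. Likewise, $\Delta_h\Delta_{h'}f=0$ if and only if every element of $\Sigma(f)$ divides $h$ or $h'$.

**(F2)** If $f=\prod f_i$, where the $f_i$ have pairwise coprime periods $M_i$, then $\hat f(\prod z_i)=\prod\hat f_i(z_i)$ for $z_i\in\mu_{M_i}$.

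For a finite set $C$, write $C(z)=\sum_{c\in C}z^c$. By Galois conjugation, whether $C$ vanishes at a root of unity depends only on the order of that root. For $C\subseteq\mathbb Z_M$, let $\Sigma(C)$ be the set of orders of the $z\in\mu_M$ with $C(z)\neq0$. Let $S_C$ be the set of prime powers dividing $M$ that are not in $\Sigma(C)$.

If $A\oplus B=\mathbb Z_M$, then $\Sigma(A)\cap\Sigma(B)=\{1\}$. Moreover, as in [CM],
$$S_A\text{ and }S_B\text{ partition the prime powers dividing }M,\qquad |A|=\prod_{p^j\in S_A}p.\tag{2}$$
Indeed, $S_A\cup S_B$ contains all these prime powers. Since $\Phi_{p^j}(1)=p$, the product $\prod_{p^j\in S_A}p$ divides $|A|$, and similarly for $B$. Now (2) follows from $|A||B|=M=\prod_{p^j\mid M}p$.

## 3. A separation theorem

Let $A\oplus B=\mathbb Z_M$, where $M=p^nm$, $n\ge1$ and $p\nmid m$. Identify $\mathbb Z_M$ with $\mathbb Z_{p^n}\times\mathbb Z_m$. A *block* is a coset of the subgroup of order $p$ in $\mathbb Z_{p^n}$. A *transversal* is a set containing exactly one element of each block.

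Let $A_u$ be the indicator of $\{y:(u,y)\in A\}$, viewed in the group ring $\mathbb Z[\mathbb Z_m]$. Define $B_v$ in the same way, and let $J$ be the all-ones element. Products are convolutions, so the tiling condition reads
$$\sum_{u+v=w}A_uB_v=J\qquad(w\in\mathbb Z_{p^n}).\tag{3}$$

Let $\zeta$ have order $p^n$ and let $\eta\in\mu_m$. Then $A(\zeta\eta)=\sum_uA_u(\eta)\zeta^u$. Since $\Phi_{p^n}(X)=\sum_{i<p}X^{ip^{n-1}}$ is irreducible over $\mathbb Q(\eta)$,
$$A(\zeta\eta)=0\iff u\mapsto A_u(\eta)\text{ is constant on every block}.\tag{4}$$
The same holds for $B$.

**Lemma 4.** *Suppose $p^n\in S_A$. For a transversal $U$, put $A^U=\{a\in A: a\bmod p^n\in U\}$. Then every residue modulo $M/p$ equals $a+b$ for exactly one pair $(a,b)\in A^U\times B$.*

*Proof.* For each $\eta\in\mu_m$ we have $A(\zeta\eta)B(\zeta\eta)=0$. So by (4),
$$(A_u-A_{u'})(B_v-B_{v'})=0$$
whenever $u,u'$ share a block and $v,v'$ share a block.

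Fix blocks $I,I'$ and $y\in\mathbb Z_m$, and consider the matrix $\big((A_uB_v)(y)\big)_{u\in I,\,v\in I'}$. By the last identity, its entries have the form $\lambda_u+\nu_v$. By (3), they lie in $\{0,1\}$. Hence $\lambda$ or $\nu$ is constant, since otherwise three values would occur. Two full rows or two full columns of ones would contradict (3). The matrix is therefore zero, a single row of ones, or a single column of ones.

Let $\rho_{I,I'}$ and $\gamma_{I,I'}$ be the indicators of the sets of $y$ for which it is a row and a column, respectively. Put $A_I=\sum_{u\in I}A_u$ and $B_{I'}=\sum_{v\in I'}B_v$. Summing one column, one row, or all entries gives
$$A_IB_v\equiv\rho_{I,I'},\qquad A_uB_{I'}\equiv\gamma_{I,I'},\qquad A_IB_{I'}\equiv0\pmod p$$
for $u\in I$ and $v\in I'$. For any four blocks, choosing $v\in I_2$ and $u\in I_3$, we obtain
$$\rho_{I_1,I_2}\,\gamma_{I_3,I_4}\equiv (A_{I_1}B_{I_4})A_uB_v\equiv0\pmod p.\tag{5}$$

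For a block $V$, put $\rho_V=\sum_{I+I'=V}\rho_{I,I'}$, and define $\gamma_V$ likewise. For fixed $w\in V$, each row or column involved has exactly one entry with $u+v=w$. Thus (3) gives $\rho_V+\gamma_V=J$.

By (5), $\rho_V^2\equiv\rho_VJ$, so $\rho_V^p$ is constant modulo $p$. By the Frobenius identity, $\rho_V^p$ is congruent to the image of $\rho_V$ under the permutation $y\mapsto py$ of $\mathbb Z_m$. As $\rho_V$ takes only the values $0$ and $1$, it equals $0$ or $J$. Since $J^2=mJ\not\equiv0$, (5) also excludes $\rho_V=\gamma_{V'}=J$ for any blocks $V,V'$. So either no columns occur at all, or no rows occur at all.

Suppose no columns occur. Then $A_uB_v=A_uB_{v'}$ whenever $v,v'$ share a block. Choosing $A_u\ne0$ and summing coefficients gives $B_v(1)=B_{v'}(1)$. Then $p^n\in S_B$ by (4), contrary to (2).

Hence no rows occur, and $A_uB_v=A_{u'}B_v$ whenever $u,u'$ share a block. Fix $w$, and let $u(v)$ be the element of $U$ in the block of $w-v$. Then
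$$\sum_vA_{u(v)}B_v=\sum_vA_{w-v}B_v=J.$$
The value of the left side at $y$ counts the pairs in $A^U\times B$ whose sum is $w$ modulo $p^{n-1}$ and $y$ modulo $m$. ∎

The case $t=1$ of the next theorem is the Coven–Meyerowitz condition (T2). We need the general case to control arbitrary complements.

**Theorem 5.** *Let $A\oplus B=\mathbb Z_M$, $s\in\Sigma(A)$ and $t\in\Sigma(B)$. Suppose that for every prime $\ell$,*
$$[s]_\ell>[t]_\ell\ \Rightarrow\ [s]_\ell\in S_A,\qquad\quad [t]_\ell>[s]_\ell\ \Rightarrow\ [t]_\ell\in S_B.$$
*Then $s=t=1$.*

*Proof.* We use induction on $M$. If $s=t$, the claim follows from $\Sigma(A)\cap\Sigma(B)=\{1\}$. Suppose instead that $[s]_p\ne[t]_p$ for some $p$, and let $p^n=[M]_p$. We derive a contradiction.

By symmetry we may assume $p^n\in S_A$. Then $[t]_p<p^n$, since otherwise the hypothesis would give $p^n\in S_B$. For each transversal $U$, Lemma 4 gives a tiling $A^U\oplus B=\mathbb Z_{M/p}$. In this tiling $t$ still lies in $\Sigma(B)$, and $S_B$ is unchanged. By (2), $S_{A^U}=S_A\setminus\{p^n\}$.

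*Case 1: $[s]_p<p^n$.* The set $A$ is a disjoint union of $p$ sets of the form $A^U$. So $s\in\Sigma(A^U)$ for some $U$. Induction gives $s=t=1$, a contradiction.

*Case 2: $s=p^nd$ with $p\nmid d$.* Let $\eta$ have order $d$. By (4), there are $u,u'$ in one block with $A_u(\eta)\ne A_{u'}(\eta)$. Take a transversal $U$ containing $u$, and obtain $U'$ by replacing $u$ with $u'$. Let $\xi$ have order $[t]_p$. Then $\xi^u=\xi^{u'}$, so
$$A^U(\xi\eta)-A^{U'}(\xi\eta)=\xi^u\big(A_u(\eta)-A_{u'}(\eta)\big)\ne0 .$$
Thus $s'=[t]_p\,d$ lies in $\Sigma(A^U)$ or in $\Sigma(A^{U'})$. The pair $(s',t)$ satisfies the hypothesis, so induction gives $s'=1$. Then $d=1$ and $s=p^n\in S_A$, contradicting $s\in\Sigma(A)$. ∎

## 4. The common period of all complements

Fix a tile $A\subseteq\{0,\dots,D\}$ with $|A|\ge2$. Let $S$ be the set of all prime powers $s$ with $\Phi_s(X)\mid A(X)$, and put $L=\operatorname{lcm}S$ and $L_p=[L]_p$.

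The product $\prod_{s\in S}\Phi_s(1)$ divides $|A|$. Hence (2) shows that $|A|=\prod_{p^j\in S}p$, and that $L$ divides every period of every complement. In particular, $|A|$ divides $L$, and the two have the same $k$ prime factors. The letters $p,r$ will range over these $k$ primes, while $\ell,q$ denote arbitrary primes.

Applying Theorem 5 modulo a period of $B$ that is divisible by $s$ gives the following.

**Corollary 6.** *Let $B$ be a complement of $A$, let $t\in\Sigma(B)$, and let $s\ge1$ with $(s,t)\ne(1,1)$. Suppose that for every prime $\ell$,*
$$[s]_\ell>[t]_\ell\ \Rightarrow\ [s]_\ell\in S,\qquad\quad[t]_\ell>[s]_\ell\ \Rightarrow\ [t]_\ell\notin S.$$
*Then $A$ vanishes at the roots of unity of order $s$.*

### 4.1. Invariants of the tile

Let $\Psi\subseteq\mu_L$ be the set of roots of unity whose order $s$ satisfies $[s]_\ell\in S\cup\{1\}$ for all $\ell$. Let $\Psi_p$ consist of the elements of $\Psi$ whose order is divisible by $L_p$. By Corollary 6 with $t=1$, $A$ vanishes on $\Psi\setminus\{1\}$.

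Write $x\bmod L_p=\sum_{j\ge1}x_jp^{j-1}$ in base $p$. Let $F_p$ be the set of integers $x$ with $x_j=0$ whenever $p^j\in S$, and put $F=\bigcap_pF_p$. For $z\in\mu_{L_p}$,
$$\hat 1_{F_p}(z)=\frac1{L_p}\prod_{1<p^j\le L_p,\ p^j\notin S}\Phi_{p^j}(z).$$
By (F2), $\hat1_F$ is nonzero exactly on $\Psi$, and $\hat1_F(1)=1/|A|$. Hence $1_A*1_F=1$, that is, $A\oplus F=\mathbb Z$.

Let $\alpha(x)$ be the unique element of $A$ with $x-\alpha(x)\in F$. The function $\alpha$ has period $L$. Since $L_p\in S$,
$$f,f'\in F,\quad f\equiv f'\ \ (\mathrm{mod}\ L_p/p)\quad\Longrightarrow\quad f\equiv f'\ \ (\mathrm{mod}\ L_p).\tag{6}$$
It follows that, for each $x$, the $p$ numbers $\alpha(x+jL/p)$, $0\le j<p$, are distinct. Define
$$g_p=\gcd\{\alpha(x+L/p)-\alpha(x):x\in\mathbb Z\},\qquad m_p=\frac{\operatorname{lcm}(L,g_p)}{L}.$$
These positive integers depend only on $A$.

For a root of unity $\chi$, put $f_\chi(x)=\chi^{\alpha(x)}=\sum_{a\in A}\chi^a1_F(x-a)$. Then
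$$\hat f_\chi(\psi)=A(\chi\psi)\,\hat1_F(\psi).\tag{7}$$

**Lemma 7.**

1. *$\chi^{g_p}=1$ if and only if $A(\chi\psi)=0$ for all $\psi\in\Psi_p$.*
2. *$[g_p]_p=L_p/p$.*
3. *$pg_p$ divides $Lm_p$, and $Lm_p\le2D$.*

*Proof.* For part 1, both conditions say that $f_\chi$ has period $L/p$, by (7) and (F1).

For part 2, if $\chi$ has order $L_p/p$, then $\chi\Psi_p=\Psi_p$, on which $A$ vanishes. If $\chi$ has order $L_p$, then $\psi=\chi^{-1}$ lies in $\Psi_p$ and $A(\chi\psi)=|A|\ne0$. Now apply part 1.

The divisibility in part 3 follows from part 2. Take $\psi$ of order $L$, and take $\chi$ whose order is the product of those $[g_p]_\ell$ that exceed $[L]_\ell$. Then $\chi\psi$ has order $N=Lm_p$, so part 1 gives $A(e^{2\pi i/N})=0$. As observed in [LZ], this forces $N\le2D$: otherwise every number $e^{2\pi i(a-D/2)/N}$, $a\in A$, would have positive real part. ∎

### 4.2. Decomposing an arbitrary complement

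Let $B$ be any complement of $A$, and let $M=\mathcal P(B)$. Let $E_p$ be the set of $e\in\{0,\dots,M-1\}$ satisfying
$$e\equiv0\pmod{M/[M]_p},\qquad e\equiv\sum_{j:\ p^j\in S}e_jp^{j-1}\pmod{[M]_p}$$
for some digits $0\le e_j<p$. Then $\prod_p|E_p|=|A|$.

If $z\in\mu_M$ has order $t$ and $p$-primary component $z_p$, then $E_p(z)=\prod_{j:\,p^j\in S}\Phi_{p^j}(z_p)$. Thus $E_p(z)=0$ exactly when $[t]_p\in S$. Since $A(1)\neq0$, Corollary 6 with $s=1$ shows that
$$\text{every }t\in\Sigma(B)\setminus\{1\}\text{ has }[t]_p\in S\text{ for some }p.\tag{8}$$
Consequently $\hat1_B(z)\prod_pE_p(z)$ equals $1$ at $z=1$ and vanishes elsewhere. So every integer has a unique representation
$$x=b+\sum_p\beta_p(x),\qquad b\in B,\quad\beta_p(x)\in E_p.$$

For a nonempty set $I$ of primes dividing $|A|$, put
$$B_I=\{x:\beta_p(x)=0\text{ for all }p\in I\}=B\oplus\bigoplus_{r\notin I}E_r.$$
Write $B_p$ for $B_{\{p\}}$. Then $B=\bigcap_pB_p$, and
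$$\Sigma(B_I)=\{t\in\Sigma(B):[t]_\ell\notin S\text{ for all primes }\ell\notin I\}.\tag{9}$$

**Lemma 8.** *Let $t\in\Sigma(B_I)$. Let $\chi$ be a root of unity whose order is a product of some of those factors $[t]_\ell$ that are not in $S$. Then $A(\chi\psi)=0$ for every $\psi\in\bigcap_{p\in I}\Psi_p$.*

*Proof.* Let $c$ and $s_0$ be the orders of $\chi$ and $\psi$. For each prime $\ell$ we have $[c]_\ell\notin S$ and $[s_0]_\ell\in S\cup\{1\}$. So these two numbers differ unless both are $1$. Hence $\chi\psi$ has order $s=\operatorname{lcm}(c,s_0)>1$.

If $[s]_\ell>[t]_\ell$, then $[s]_\ell=[s_0]_\ell\in S$, because $c\mid t$.

If $[t]_\ell>[s]_\ell$, then $[t]_\ell\notin S$. For $\ell\notin I$ this is (9). For $\ell\in I$ it holds because $[t]_\ell>[s]_\ell\ge L_\ell$.

Corollary 6 now applies. ∎

**Theorem 9.** *For every complement $B$, the set $B_p$ and the function $\beta_p$ have period $pg_p$. Moreover,*
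$$\Pi(A)=\operatorname*{lcm}_p\,(pg_p)=L\cdot\operatorname*{lcm}_p\,m_p .$$

*Proof.* Let $t\in\Sigma(B_p)$ with $t>1$. By (8) and (9), $[t]_p\in S$, so $[t]_p$ divides $L_p$. Apply Lemma 8 with $I=\{p\}$ and $\chi$ of order $t/[t]_p$. By Lemma 7(1), $t/[t]_p$ divides $g_p$. By Lemma 7(2), $t$ divides $pg_p$. Thus $B_p$ has period $pg_p$. So does $\beta_p$, whose level sets are translates of $B_p$.

Since $B=\bigcap_pB_p$ and the $g_p$ do not depend on $B$, the number $\Pi(A)$ divides $\operatorname{lcm}_p(pg_p)$. By Lemma 7(2), this least common multiple equals $L\operatorname{lcm}_pm_p$.

For the converse, fix $p$ and put
$$Q=g_p/[g_p]_p,\qquad h=QL/p,\qquad F_0=F\cap Q\mathbb Z.$$
The set $A+F_0=\{x:x\equiv\alpha(x)\bmod Q\}$ is invariant under translation by $h$. Therefore $F'=(F\setminus F_0)\cup(F_0+h)$ is another complement of $A$. By (6), $F+h$ is disjoint from $F$, so $F\setminus F'=F_0$. Hence $\Pi(A)$ is a period of $F_0$. Since $0\in F_0\subseteq Q\mathbb Z$, we get $Q\mid\Pi(A)$. Also $L\mid\Pi(A)$, so $pg_p=L_pQ$ divides $\Pi(A)$. ∎

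By Lemma 7(3), each $B_p$ has a period at most $2D$, and
$$\Pi(A)\le L\,(2D/L)^k\le|A|\,(2D/|A|)^k.\tag{10}$$
This proves Theorem 2, apart from its last sentence.

## 5. Tilings with long periods

**Lemma 10.** *Let $n=n_1\cdots n_k$, where the $n_i\ge2$ are pairwise coprime. Let $y_1,\dots,y_k\ge2$ be pairwise coprime, with $\gcd(y_i,n_i)=1$ for each $i$. Then there is a tile $A$ with*
$$|A|=n,\qquad\min A=0,\qquad\max A=n\sum_i(1-1/n_i)\,y_i,\qquad\Pi(A)\ge n\prod_iy_i.$$
*Its dilate $kA=\{ka:a\in A\}$ has a complement of least period $kn\prod_iy_i$.*

*Proof.* Put $v_i=y_in/n_i$ and $A=\{\sum_ij_iv_i:0\le j_i<n_i\}$. The number $v_i$ is a unit modulo $n_i$ and is zero modulo the other $n_j$. So $A$ is a complete residue system modulo $n$, and $A\oplus n\mathbb Z=\mathbb Z$.

Since $n_iv_i=ny_i$, the set $A+ny_i\mathbb Z$ is invariant under translation by $v_i$. Therefore
$$C_i=(n\mathbb Z\setminus ny_i\mathbb Z)\cup(v_i+ny_i\mathbb Z)$$
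is a complement of $A$. Any period of $C_i$ is a multiple of $|A|=n$, so it preserves $C_i\setminus n\mathbb Z=v_i+ny_i\mathbb Z$. Hence $\mathcal P(C_i)=ny_i$, which gives the bound on $\Pi(A)$.

The set $B=\bigcup_{i=1}^k(kC_i+i)$ is a complement of $kA$. A period $T$ of $B$ permutes these $k$ pieces, since they lie in distinct classes modulo $k$. The pieces have distinct least periods $kny_i$, so $T$ fixes each of them. Thus $\mathcal P(B)=kn\prod_iy_i$. ∎

**End of the proof of Theorem 2.** Take the $n_i$ to be the maximal prime-power factors of $n$. Take the $y_i$ to be distinct primes between $D/(2k^2n)$ and $D/(k^2n)$. For large $D$, Lemma 10 applies, $kA\subseteq\{0,\dots,D\}$, and the resulting period is at least $c_nD^k$. ∎

We next record some estimates. Put $K=\log D/\log\log D$. The prime number theorem gives $\log P_k\sim k\log k$. Hence, uniformly over all $k$ with $P_k\le2D$, we have $k\le(1+o(1))K$ and
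$$P_k,\ k^k,\ k!\ =\ D^{k/K+o(1)},\qquad 3^k=D^{o(1)}.\tag{11}$$
(For $k\le K/\log\log D$, all these quantities are $D^{o(1)}$. For larger $k$ we have $\log k\sim\log\log D$.)

With $\kappa=k/K$, it follows that $\log (D/P_k)^k=(\kappa(1-\kappa)+o(1))K\log D$. Therefore
$$\log H(D)\sim\tfrac14K\log D,\qquad\text{and}\qquad(D/P_k)^k\ge D^{-O(1)}H(D)\ \Longrightarrow\ k\sim K/2.\tag{12}$$

**The lower bound in Theorem 1.** Let $k$ attain $H(D)$. By (11) and (12), the numbers $P_k$, $k^k$ and $Y_0=D/(k^2P_k)$ are all $D^{1/2+o(1)}$. Apply Lemma 10 with $n_i=p_i$ and distinct primes $y_i\in[Y_0/2,Y_0]$. Then $kA\subseteq\{0,\dots,D\}$, so
$$\mathcal T(D)\ge P_k(Y_0/2)^k=P_k\,2^{-k}k^{-2k}H(D)=D^{-1/2+o(1)}H(D).\tag{13}$$

On the other hand, (10) and $P_k\le|A|\le D+1$ give $\mathcal T(D)\le D^{1+o(1)}H(D)$. Together with (12) and (13), this proves (1).

**Periods with no new prime factors.** In the construction just given, let $y_i$ instead be the largest power of $p_{i+1}$ not exceeding $Y_0$, with indices taken cyclically in $\{1,\dots,k\}$. All prime factors of $k$ divide $P_k$. So the period $kP_k\prod y_i$ has exactly the same prime factors as the cardinality $P_k$ of the tile. This period is at least $Y_0^k=D^{-1+o(1)}H(D)$. Hence (1) also holds for the restricted problem of [LZ].

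## 6. Proof of Theorem 3

We return to the notation of Section 4. Choose pairwise coprime divisors $y_p\mid m_p$ whose product is $\operatorname{lcm}_pm_p$. By Theorem 9,
$$\Pi(A)=L\prod_py_p.$$
Put $R=\prod_pp$ and $W=|\Psi|$. Then $W=\prod_pw_p$, where $w_p=1+\sum_{j:\,p^j\in S}\varphi(p^j)$. Since $p\le w_p\le L_p$, we have
$$P_k\le R\le W\le L,\qquad|\Psi_p|=W\varphi(L_p)/w_p\ge(1-1/p)\,W.$$

**Lemma 11.** *We have $\sum_p(1-1/p)(y_p-1)\le D/W$.*

*Proof.* The map $z\mapsto z^L$ sends $\mu_{g_p}$ onto $\mu_{m_p}$. So for each $\theta\in\mu_{y_p}\setminus\{1\}$ there is $\chi\in\mu_{g_p}$ with $\chi^L=\theta$. By Lemma 7(1), the set $\chi\Psi_p$ consists of $|\Psi_p|$ zeros $z$ of $A(X)$, all with $z^L=\theta$. The sets $\mu_{y_p}\setminus\{1\}$ are pairwise disjoint, and $A(X)$ has at most $D$ zeros. Hence $\sum_p(y_p-1)|\Psi_p|\le D$. ∎

**Lemma 12.** *Consider a sequence of tiles with $D\to\infty$ and $\Pi(A)\ge H(D)/D$. Then $k\sim K/2$, and each of $P_k$, $R$, $W$, $|A|$, $L$, $k^k$ and $k!$ is $D^{1/2+o(1)}$.*

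*Proof.* By (10) and $P_k\le L\le2D$,
$$H(D)/D\le 2D\cdot2^k\,(P_k/L)^k\,(D/P_k)^k.$$
For large $D$ this gives $(D/P_k)^k\ge D^{-3}H(D)$ and $(L/P_k)^k\le D^3$. The first inequality and (12) give $k\sim K/2$. The second then gives $L/P_k=D^{o(1)}$. Since $R$, $W$ and $|A|$ lie between $P_k$ and $L$, the lemma follows from (11). ∎

**The upper bound.** Let $A$ maximize $\Pi(A)$. By (13), Lemma 12 applies. Lemma 11 gives $\sum_p(1-1/p)y_p\le D/W+k$. By the AM–GM inequality,
$$\Pi(A)\le\frac{LR}{\varphi(R)}\Big(\frac{D}{kW}+1\Big)^k=(1+o(1))\,\frac{LR}{\varphi(R)}\Big(\frac{D}{kW}\Big)^k.$$
A second use of AM–GM gives
$$w_p\ge1+(p-1)L_p/p\ge p\,(L_p/p)^{(p-1)/p}\ge\sqrt{pL_p},$$
so $LR\le W^2$. Since $k\ge2$, $W\ge P_k$ and $\varphi(R)\ge\varphi(P_k)$, we obtain
$$\Pi(A)\le(1+o(1))\,G_k,\qquad\text{where }\ G_k=\frac{P_k^2}{\varphi(P_k)}\Big(\frac D{kP_k}\Big)^k.$$

**The lower bound.** Let $D$ be large. If $P_k>D$, then $G_k\le D^2$. If $P_k\le D$, then $G_k=D^{O(1)}(D/P_k)^k$. So by (12), a value of $k$ maximizing $G_k$ satisfies $k\sim K/2$. For this $k$, put
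$$x_i=\frac{p_i}{p_i-1}\cdot\frac D{kP_k}=D^{1/2+o(1)}\qquad(1\le i\le k).$$
By the prime number theorem with its classical error term, each interval $[(1-(\log D)^{-2})x_i,\,x_i]$ contains at least $k$ primes. Choose distinct primes $y_i$ from these intervals, and apply Lemma 10 with $n_i=p_i$. The resulting tile lies in $\{0,\dots,D\}$ and satisfies
$$\Pi(A)\ge P_k\prod_iy_i=(1-o(1))\,G_k.\qquad∎$$

## 7. The upper bound in Theorem 1

It remains to show that the period of a single complement always falls short of $H(D)$ by a factor $D^{1/2-o(1)}$. For a nearly extremal tile, we show that the long-period variations of the $k$ functions $\beta_p$ occur on disjoint sets. This forces their periods to have large common factors.

**Proposition 13.** *Suppose $k\ge2$ and $\operatorname{lcm}(g_p,g_r)>2D$ for all $p\ne r$. Then there are positive multiples $N_p$ of $L$ with $\sum_pN_p\le2D$ such that every complement $B$ satisfies*
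$$\mathcal P(B)\le L\prod_{r\ne p}\frac{N_r}L\ \text{ for some }p,\qquad\text{or}\qquad\mathcal P(B)\le\frac{|A|}{k!}\prod_p\frac{N_p}{|A|}.$$

*Proof.* **Step 1: the numbers $N_p$.** For $p\ne r$ and integers $i,j$, every value of $\Delta_{iL/p}\Delta_{jL/r}\alpha$ is divisible by both $g_p$ and $g_r$. It has absolute value at most $2D$, so it is zero. Putting $c_p(j)=\alpha(jL/p)-\alpha(0)$, we obtain
$$\alpha\Big(\sum_pj_pL/p\Big)=\alpha(0)+\sum_pc_p(j_p).\tag{14}$$
Let $N_p=p\gcd_jc_p(j)$. This is a multiple of $pg_p$. The numbers $c_p(0),\dots,c_p(p-1)$ are distinct multiples of $N_p/p$, so their range has length at least $(1-1/p)N_p$. By (14), the sum of these lengths is at most $D$. Hence $\sum_pN_p\le2D$.

**Step 2: $L$ divides $N_p$.** By Lemma 7(2), it suffices to prove $L_r\mid g_p$ for $r\ne p$. Suppose instead that $\alpha(x')\not\equiv\alpha(x)\pmod{L_r}$ for some $x$, where $x'=x+L/p$. Then the elements $x-\alpha(x)$ and $x'-\alpha(x')$ of $F$ are incongruent modulo $L_r$. By (6), they are incongruent modulo $L_r/r$.

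Let $\chi$ have order $g_p$, and put
$$F^*=\{f\in F:f\equiv x'-\alpha(x')\bmod L_r/r\},\qquad\phi(u)=\sum_{a\in A}\chi^a1_{F^*}(u-a).$$
Thus $\phi(u)=\chi^{\alpha(u)}$ if $u-\alpha(u)\in F^*$, and $\phi(u)=0$ otherwise. The condition $u-\alpha(u)\in F^*$ is invariant under $u\mapsto u+L/r$, because $L_r/r$ divides both $L/r$ and $g_r$. It fails at $x$ and holds at $x'$.

The function $\phi$ has period $L$, and $\hat\phi(\psi)=A(\chi\psi)\hat1_{F^*}(\psi)$. The set $F^*$ is obtained from $F=\bigcap_pF_p$ by changing only the condition modulo $L_r$. So by (F2), if $\hat1_{F^*}(\psi)\ne0$ and $L_pL_r$ divides the order of $\psi$, then $\psi\in\Psi_p$. In that case $A(\chi\psi)=0$ by Lemma 7(1). Now (F1) gives $\Delta_{L/p}\Delta_{L/r}\phi=0$.

Since $\phi(x)=\phi(x+L/r)=0$, it follows that $\chi^{\alpha(x'+L/r)}=\chi^{\alpha(x')}$. So the nonzero integer $\alpha(x'+L/r)-\alpha(x')$ is divisible by $g_p$ as well as by $g_r$. Its absolute value is at most $D$, contrary to the hypothesis.

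**Step 3: disjoint periodic sets.** Let $B$ be a complement and $M=\mathcal P(B)$. By Theorem 9, $\beta_p$ has period $N_p$, and $M$ divides $\operatorname{lcm}_pN_p$. If $M$ divides $\operatorname{lcm}_{r\ne p}N_r$ for some $p$, then Step 2 gives the first alternative.

Otherwise, for each $p$ there is a prime $q(p)$ such that $Q_p=[M]_{q(p)}$ divides $N_p$ but divides no $N_r$ with $r\neq p$. The primes $q(p)$ are distinct. Also $Q_p\nmid L$, so $Q_p\notin S$. Put
$$\tau_p=M/q(p),\qquad X_p=\{x:\beta_p(x+\tau_p)\ne\beta_p(x)\}.$$
The set $X_p$ has period $N_p$. For $r\ne p$, the function $\beta_r$ has periods $M$ and $N_r$. Since $\gcd(M,N_r)$ divides $\tau_p$, it also has period $\tau_p$.

Since $\tau_p$ is not a period of $B$, there is $b\in B$ with $b+\tau_p\notin B$. Let $e\in\sum_rE_r$. If $b+e\notin X_p$, then every $\beta_r$ takes the same value at $b+e+\tau_p$ as at $b+e$. This would give $b+\tau_p\in B$. Hence $b+\sum_rE_r\subseteq X_p$. The $|A|$ elements of $\sum_rE_r$ are distinct modulo $L$, so
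$$X_p\text{ meets at least }|A|\text{ residue classes modulo }L.\tag{15}$$

We claim that the sets $X_p$ are pairwise disjoint. Suppose $x\in X_p\cap X_r$ with $p\ne r$. The set
$$\{u:\beta_p(u)=\beta_p(x),\ \beta_r(u)=\beta_r(x)\}$$
is a translate of $B_{\{p,r\}}$. It contains $x$, but none of $x+\tau_p$, $x+\tau_r$ and $x+\tau_p+\tau_r$. By (F1), some $t\in\Sigma(B_{\{p,r\}})$ divides neither $\tau_p$ nor $\tau_r$. As $t\mid M$, this means $[t]_{q(p)}=Q_p$ and $[t]_{q(r)}=Q_r$.

Let $\chi$ have order $Q_pQ_r$. Lemma 8 gives $A(\chi\psi)=0$ for all $\psi\in\Psi_p\cap\Psi_r$. By (7), every element of $\Sigma(f_\chi)$ divides $L/p$ or $L/r$. So by (F1) and (14),
$$0=\Delta_{iL/p}\Delta_{jL/r}f_\chi(0)=\chi^{\alpha(0)}\big(\chi^{c_p(i)}-1\big)\big(\chi^{c_r(j)}-1\big)\qquad\text{for all }i,j.$$
Therefore $Q_pQ_r$ divides $N_p$ or $N_r$. This contradicts the choice of $q(p)$ and $q(r)$, and proves the claim.

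**Step 4: counting.** Let $I$ be a set of at least two of the primes dividing $|A|$. For $p\in I$, put
$$d_p=\gcd\Big(N_p,\ \operatorname*{lcm}_{r\in I\setminus\{p\}}N_r\Big).$$
For distinct $p,r\in I$ we have $d_p\mathbb Z+d_r\mathbb Z=N_p\mathbb Z+N_r\mathbb Z$. Since $X_p$ has period $N_p$, the enlarged sets $X_p+d_p\mathbb Z$, $p\in I$, are still pairwise disjoint.

By (15) and $L\mid d_p$, the set $X_p+d_p\mathbb Z$ has density at least $|A|/d_p$. Hence some $p\in I$ satisfies $d_p\ge|I||A|$. For this $p$,
$$\operatorname*{lcm}_{r\in I}N_r\le\frac{N_p}{|I|\,|A|}\ \operatorname*{lcm}_{r\in I\setminus\{p\}}N_r .$$
Start with all $k$ primes and remove them one at a time until one remains. This gives
$$M\le\operatorname*{lcm}_pN_p\le\frac{\prod_pN_p}{k!\,|A|^{k-1}},$$
which is the second alternative. ∎

**End of the proof of Theorem 1.** Fix $\varepsilon>0$. Suppose that for a sequence of $D\to\infty$ there are tilings with
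$$\mathcal P(B)\ge D^{-1/2+\varepsilon}H(D).\tag{16}$$
Since $\Pi(A)\ge\mathcal P(B)$, Lemma 12 applies. Put $Y=3D/(kP_k)$. Then
$$Y=D^{1/2+o(1)},\qquad Y^k\le D^{-1/2+o(1)}H(D).$$

We first check the hypothesis of Proposition 13. By Lemma 11, for large $D$,
$$\sum_py_p\le k+2D/P_k\le(k-2)Y.$$
So the product of any $k-2$ of the $y_p$ is at most $Y^{k-2}\le D^{-3/2+o(1)}H(D)$. From (16) and $\Pi(A)=L\prod_py_p$ we get, uniformly in $p\ne r$,
$$y_py_r\ge D^{1/2+\varepsilon-o(1)}.$$

Let $L'$ be the product of the primes $\ell$ with $[L]_\ell=\ell$. Then $L/L'\le(L/R)^2=D^{o(1)}$, so $L'=D^{1/2+o(1)}$. For a prime $\ell\mid L'$ we have $F\subseteq\ell\mathbb Z$, and hence $\alpha(x)\equiv x\pmod\ell$. Thus $\ell\mid g_p$ whenever $p\ne\ell$.

It follows that $L'$ divides $g=\operatorname{lcm}(g_p,g_r)$ for any $p\ne r$. Also, $\operatorname{lcm}(L,g)/L$ is divisible by $m_p$ and $m_r$, and hence by $y_py_r$. For large $D$ we conclude that
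$$g=\gcd(L,g)\cdot\frac{\operatorname{lcm}(L,g)}L\ge L'y_py_r\ge D^{1+\varepsilon-o(1)}>2D.$$

Proposition 13 therefore applies. Its numbers $N_p$ satisfy
$$\sum_p\frac{N_p}L\le\sum_p\frac{N_p}{|A|}\le\frac{2D}{P_k}\le(k-1)Y.$$
By AM–GM and Lemma 12,
$$\mathcal P(B)\le\max\Big(LY^{k-1},\ \frac{|A|}{k!}\,Y^k\Big)=D^{o(1)}\,Y^k\le D^{-1/2+o(1)}H(D).$$
This contradicts (16). Together with (13), it proves Theorem 1. ∎

## References

[B] A. Biró, *Divisibility of integer polynomials and tilings of the integers*, Acta Arith. 118 (2005), 117–127.

[CM] E. M. Coven and A. Meyerowitz, *Tiling the integers with translates of one finite set*, J. Algebra 212 (1999), 161–174.

[GT] R. Greenfeld and T. Tao, *The structure of translational tilings in $\mathbb Z^d$*, Discrete Analysis 2021:16.

[HWWZ] W. Hu, C. Wang, E. Wang and F. Zhu, *Tilings of integer sets of prime-power cardinality*, arXiv:2611.22849.

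[K] M. N. Kolountzakis, *Translational tilings of the integers with long periods*, Electron. J. Combin. 10 (2003), R22.

[LL] I. Łaba and I. Londner, *Combinatorial and harmonic-analytic methods for integer tilings*, Forum Math. Pi 10 (2022), e8.

[LZ] I. Łaba and D. Zakharov, *On the minimal period of integer tilings*, Bull. London Math. Soc. 57 (2025), 1160–1170.

[N] D. J. Newman, *Tesselation of integers*, J. Number Theory 9 (1977), 107–111.

[P] J. Prajapati, *Coven–Meyerowitz T2 necessity through coprime stripe collapse*, arXiv:2609.22280.

[R] I. Z. Ruzsa, appendix to R. Tijdeman, *Periodicity and almost-periodicity*, in More Sets, Graphs and Numbers, Bolyai Soc. Math. Stud. 15, Springer, 2006.

[S] J. P. Steinberger, *Tilings of the integers can have superpolynomial periods*, Combinatorica 29 (2009), 503–509.

[SW] Z.-J. Song and W.-J. Wang, *Fuglede's conjecture holds on $\mathbb Z_{p^aq^b}$*, arXiv:2611.38476.
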